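# Hopf–Galois structures on separable extensions of arbitrary squarefree degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every squarefree $n$, we decide which separable field extensions of degree $n$ are Hopf–Galois. We construct all their Hopf–Galois structures and count them by type. We classify and count the permutation groups that occur, and count the conjugacy classes of transitive subgroups in the holomorph of every group of order $n$. As an application, we determine the squarefree degrees in which the Hopf–Galois property passes to parallel extensions. It first fails in degree $609$.

## 1. Introduction

Let $L/K$ be separable of degree $n$, with normal closure $\widetilde L$. The group $G=\mathrm{Gal}(\widetilde L/K)$ acts faithfully and transitively on the set $X$ of $K$-embeddings $L\to\widetilde L$. Let $o\in X$ be the inclusion and $H$ its stabiliser.

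By Greither and Pareigis [14], the Hopf–Galois structures on $L/K$ correspond bijectively to the regular subgroups $N\le\mathrm{Sym}(X)$ normalised by $G$. We call such an $N$ a *structure*, and its isomorphism class its *type*. We call $G$ *Hopf–Galois* if it has a structure. The extension is *almost classically Galois* if some structure is contained in $G$.

### Previous results

For squarefree $n$, the following was known.

* **Normal extensions.** Alabdali and Byott [1, 2] counted the structures for every squarefree $n$, extending Byott's result for degree $pq$ [4].
* **Non-normal extensions of special degrees.** Childs [6] treated prime degree, Byott [3] the case $\gcd(n,\varphi(n))=1$, and Crespo and Salguero [7] degree $2p$. Byott and Martin-Lyons [5] treated degree $pq$ with $p=2q+1$, and Darlington [8] all odd $pq$. With more prime factors, there is work on degree $pqw$ [15], on degree $2pq$ [11], and on products of primes in a Cunningham chain [10]. Darlington and O'Brien [11] give computer enumerations for most degrees up to $200$.
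* **General necessary conditions.** A Hopf–Galois group $G$ is solvable, and $p^3\nmid |G|$ for the largest prime $p\mid n$ [5, §3].

This paper removes all restrictions on the primes dividing $n$ and on their number, and does not assume normality.

### Notation

Throughout, $n>1$ is squarefree, $p,q,r$ denote prime divisors of $n$, and $\ell$ denotes any prime. For $k\mid n$, regard $U(k)=\prod_{p\mid k}\mathbb F_p^\times$ as a subgroup of $U(n)$. The component of $z\in U(n)$ in $U(k)$ is written $z_k$. A *$p$-character* is a homomorphism $\sigma$ to $\mathbb F_p^\times$, and $\mathbb F_p(\sigma)$ is the corresponding one-dimensional module. We write $G'$ for the derived subgroup. The group $\overline G=G/G'H$ is cyclic, and its order $m$ divides $n$.

Call $Z\le U(n)$ *admissible* if its order $d$ divides $n$ and $Z\le U(n/d)$. For such $Z$ put $e=n/d$ and
$$N_Z=(\mathbb Z/e)\rtimes Z .$$
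By Hölder's classification (see [1, §3]), every group of order $n$ is isomorphic to $N_Z$ for exactly one admissible $Z$.

If $G$ is supersolvable, it has a normal Hall subgroup $G_{>p}$ for the primes greater than $p$. Let $X_p$ be the set of its orbits on $X$, and let $G^{(p)}$ be the group induced by $G$ on $X_p$. In field terms, $G^{(p)}$ is the Galois group of the normal closure of the unique subextension of $L/K$ of degree $\prod_{q\mid n,\,q\le p}q$.

Lemma 1 shows that the Sylow $p$-subgroup of $G^{(p)}$ is normal and is isomorphic, as a $G$-module, to
$$\bigoplus_{\sigma\in S_p}\mathbb F_p(\sigma)$$
for a nonempty set $S_p$ of distinct $p$-characters of $G$. These sets govern all the results below.

### New results

**Theorem A (existence).** *A transitive group $G$ of squarefree degree $n$ is Hopf–Galois if and only if it is supersolvable and $p^3\nmid|G^{(p)}|$ for every $p\mid n$. It has a structure of cyclic type if and only if it is supersolvable and $p^2\nmid|G^{(p)}|$ for every $p\mid n$.*

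A *frame* for a supersolvable $G$ is a pair of homomorphisms $\alpha,\beta:G\to U(n)$ such that:

* $S_p\subseteq\{\alpha_p,\beta_p\}$ for every $p$;
* $\chi=\alpha/\beta$ is trivial on $H$, and $\chi(G)$ is admissible.

The *weight* of the frame is the product of the primes $p$ for which $\alpha_p(H)=1$, $\alpha_p\ne1$ and $\beta_p\neq1$.

**Theorem B (all structures).** *Let $G$ be supersolvable. Every structure on $G$ has a canonically associated frame. For each frame $(\alpha,\beta)$:*

1. *The structures with this frame have type $N_{\chi(G)}$, and their number is the weight of the frame.*
2. *They form one orbit under conjugation by the centraliser of $G$ in $\mathrm{Sym}(X)$.*
3. *They are contained in $G$ if and only if $\beta(H)=\beta(G)$ and $\alpha_p\in S_p$ for all $p$.*

Part 3 decides which extensions are almost classically Galois.

To make the count explicit, put $\pi_p=p$ if $1\notin S_p$ and the members of $S_p$ are trivial on $H$. Otherwise put $\pi_p=1$. Let $[\,\cdot\,]$ be $1$ or $0$ according as the enclosed statement is true or false. For a $p$-character $\xi$ of $\overline G$ and for $k\mid m$, define $w_p(\xi)$ and $\Omega_p(k)$ as follows.

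If $S_p=\{\sigma\}$, set
$$w_p(1)=\pi_p,\qquad w_p(\xi)=2\pi_p-(\pi_p-1)\big([\xi=\sigma]+[\xi=\sigma^{-1}]\big)\quad(\xi\ne1),$$
$$\Omega_p(k)=\pi_p\big(2\gcd(k,p-1)-1\big)-2(\pi_p-1)[\sigma^k=1].$$
If $S_p=\{\sigma,\tau\}$ with $\sigma\neq\tau$, set
$$w_p(\xi)=\pi_p\big([\xi=\sigma/\tau]+[\xi=\tau/\sigma]\big),\qquad \Omega_p(k)=2\pi_p[\sigma^k=\tau^k].$$

**Corollary.** *Let $G$ be Hopf–Galois. The number of structures of type $N_Z$, and the total number of structures, are respectively*
$$\sum_{\chi:\overline G\twoheadrightarrow Z}\ \prod_{p\mid n}w_p(\chi_p)\qquad\text{and}\qquad \sum_{d\mid m}\ \sum_{k\mid d}\mu(d/k)\prod_{p\mid n/d}\Omega_p(k).$$

Next we classify the groups. Consider subgroups $A_0\le A\le U(n)\times U(n)$. Let $\alpha,\beta:A\to U(n)$ be the projections, and put $b=[A:A_0]$ and $d=|(\alpha/\beta)(A)|$. Call $(A,A_0)$ a *signature* if:

* $bd\mid n$;
* $\alpha_p=\beta_p=1$ for every $p\mid d$;
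* $\alpha_p=1$ or $\beta_p=1$ for every $p\mid b$.

For $j\mid n$, the *swap* $\theta_j$ exchanges the two $U(j)$-components of $U(n)\times U(n)$.

For a finite abelian $\ell$-group $P$, let $s_0(P)$ be its number of subgroups. Let $s_1(P)$ be the number of pairs $B_0<B\le P$ with $[B:B_0]=\ell$, and put $s_2(P)=s_0(P)+(\ell-1)s_1(P)$. Let $P_\ell(a)$ be the Sylow $\ell$-subgroup of $U(a)$, and $\nu_\ell(a)$ its number of subgroups of order $\ell$. As usual, $\omega$ counts prime factors.

**Theorem C (all groups).**

1. *Up to permutation isomorphism, the Hopf–Galois groups of degree $n$ correspond bijectively to the signatures modulo swaps. Those with a structure of cyclic type correspond to $d=1$.*

2. *Their number is*
$$h(n)=\sum_{abd=n}2^{-\omega(a)}\sum_{j\mid a}\ \prod_\ell F_\ell,$$
*where, with $P=P_\ell(a)$,*
$$F_\ell=\begin{cases}s_0(P)&\ell\nmid bd,\\ s_1(P)&\ell\mid b,\\ \nu_\ell(ab/j)\,s_2(P)+\nu_\ell(j)\,s_0(P)&\ell\mid d,\ \ell\text{ odd},\\ \sum_{z\in U(ab)\text{ of order }2}s_2(P/\langle z_j\rangle)&\ell\mid d,\ \ell=2.\end{cases}$$

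3. *Let $Z$ be admissible of order $d$, and let $\gamma=|N_Z'|$. The number of conjugacy classes of transitive subgroups of $\mathrm{Hol}(N_Z)$ is*
$$\sum_{ab=n/d}3^{\omega(\gcd(a,\gamma))}\,4^{\omega(\gcd(b,\gamma))}\prod_{\ell\nmid bd}s_0(P_\ell(a))\prod_{\ell\mid b}s_1(P_\ell(a))\prod_{\ell\mid d}s_2(P_\ell(a)).$$

Part 3 equivalently counts the isomorphism classes of reduced skew bracoids with additive group $N_Z$; see [11, §2.3].

Following Darlington [9], a subextension of $\widetilde L/K$ of degree $n$ is called *parallel* to $L/K$. He proved that, in odd degree $pq$, every extension parallel to a Hopf–Galois extension is Hopf–Galois. He found counterexamples of non-squarefree degree and conjectured that there are none of squarefree degree ([9, §4]; see also [12]). The next theorem disproves this and identifies exactly the degrees in which it holds.

**Theorem D (parallel extensions).** *For squarefree $n$, the following are equivalent.*

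1. *Some separable Hopf–Galois extension of degree $n$ has a parallel extension that is not Hopf–Galois.*
2. *There are odd primes $q,p,r$ dividing $n$ with $q\mid p-1$ and $p\mid r-1$.*

*When these hold, the two extensions can be taken over $\mathbb Q$ with the same normal closure. The least such $n$ is $609=3\cdot7\cdot29$.*

Some ingredients have precedents. The automorphisms of $N_Z$ are described in [1]. The splitting of the holomorph's $p$-part into two eigenlines is used for degree $pq$ in [5, 8]. Kohl [13] used linear characters to study structures on Galois extensions. Our approach is to recover a structure from functions on $X$ that satisfy linear conditions. This avoids both listing subgroups of holomorphs and computing automorphism groups of $G$.

## 2. Supersolvable groups of squarefree degree

Let $G$ be supersolvable and transitive on $X$. The orbits of a normal Hall subgroup have length equal to the corresponding part of $n$. Hence $|X_p|=\prod_{q\mid n,\,q\le p}q$. The group $G_{>p}$ acts trivially on every quotient $G$-set of $X$ of this size, so $X_p$ is the only such quotient.

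Define $G_{\ge p}$ analogously, and let $Y_p$ be its set of orbits. Then $Y_p=X_q$ for the preceding prime divisor $q$ of $n$, or $Y_p$ is a point if there is none. The word *fibre* refers to the map $X_p\to Y_p$. Each fibre has $p$ points. The image $V_p$ of $G_{\ge p}$ in $G^{(p)}$ is a normal Sylow $p$-subgroup whose orbits are the fibres.

We regard functions on $X_p$ or $Y_p$ as functions on $X$, and write $o$ also for its images. A homomorphism $\chi$ from $G$ to an abelian group with $\chi(H)=1$ defines a function on $X$ by $\chi(go)=\chi(g)$. Every $p$-character is trivial on $G_{\geq p}$, so a $p$-character trivial on $H$ defines a function on $Y_p$.

**Lemma 1.**

**(a)** *We have $V_p\cong\bigoplus_{\sigma\in S_p}\mathbb F_p(\sigma)$ for a nonempty set $S_p$ of distinct $p$-characters, all with the same restriction to $H$.*

**(b)** *There are maps $c_\sigma:G\to\mathbb F_p$, for $\sigma\in S_p$, satisfying $c_\sigma(gg_1)=c_\sigma(g)+\sigma(g)c_\sigma(g_1)$, with $c_\sigma(G')\ne0$ if $\sigma\ne1$, and with the following property. For every $p$-character $\alpha$ agreeing on $H$ with the members of $S_p$, the formula*
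$$f_\alpha(go)=\sum_{\sigma\in S_p}c_\sigma(g)\,(\alpha/\sigma)(g)\tag{1}$$
*defines a function $X_p\to\mathbb F_p$. It is bijective on every fibre, and*
$$f_\alpha(gx)=\alpha(g)f_\alpha(x)+\sum_{\sigma\in S_p}c_\sigma(g)\,(\alpha/\sigma)(gx).\tag{2}$$

**(c)** *The space $\mathrm{Hom}(G^{(p)},\mathbb F_p)$ is zero if $1\notin S_p$. Otherwise it is spanned by $\lambda_p:=c_1\ne0$. Moreover, $p\mid m$ if and only if $S_p=\{1\}$, and $G'H=\bigcap_{p\mid m}\ker\lambda_p$.*

*Proof.* (a) The $p$-group $V_p$ acts faithfully with orbits of length $p$, so it is elementary abelian. By Maschke's theorem and supersolvability, it is a direct sum of $G$-invariant lines.

Let $H^{(p)}$ be the image of $H$ in $G^{(p)}$, which is the stabiliser of $o\in X_p$. The hyperplane $V_p\cap H^{(p)}$ contains no nonzero $G$-submodule, because $H^{(p)}$ is core-free. If two of the lines had the same character, their sum would meet this hyperplane in a nonzero submodule. So the characters are distinct. Each line is isomorphic to $V_p/(V_p\cap H^{(p)})$ as an $H$-module, so the characters agree on $H$.

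(b) Choose generators $v_\sigma$ of the lines with the same image in this quotient. By Hall's theorem, choose a Hall $p'$-subgroup $Q$ of $G^{(p)}$ containing a Hall $p'$-subgroup $Q_0$ of $H^{(p)}$. Write the image of $g$ uniquely as
$$\Big(\prod_\sigma v_\sigma^{c_\sigma(g)}\Big)u,\qquad u\in Q.$$
The cocycle identity follows. If $\sigma\neq1$, then $v_\sigma\in (G^{(p)})'$, so $c_\sigma(G')\ne0$.

Let $F(g)$ be the right side of (1). It depends only on the image of $g$ in $G^{(p)}$, since $\alpha/\sigma$ is trivial on $G_{>p}H$. The cocycle identity gives
$$F(gg_1)=\alpha(g)F(g_1)+\sum_\sigma c_\sigma(g)(\alpha/\sigma)(gg_1).$$
Since $H^{(p)}=(V_p\cap H^{(p)})Q_0$, we have $F(h)=\sum_\sigma c_\sigma(h)=0$ for $h\in H$. Therefore $F(gh)=F(g)$. So $f_\alpha$ is well defined and satisfies (2).

We have $f_\alpha(v_\sigma^ko)=k$, so $f_\alpha$ is bijective on the fibre of $o$. The sum in (2) is constant on fibres. By transitivity, $f_\alpha$ is bijective on every fibre.

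(c) Homomorphisms $V_p\rtimes Q\to\mathbb F_p$ correspond to $Q$-invariant linear forms on $V_p$. This proves the first two assertions.

A homomorphism $G\to\mathbb F_p$ that kills $H$ also kills $G_{>p}H$, and so factors through $G^{(p)}$. The form $c_1$ vanishes on the hyperplane $\sum_\sigma c_\sigma=0$ exactly when $S_p=\{1\}$. As $\overline G$ is cyclic of squarefree order, the remaining assertions follow. ∎

## 3. Proofs of Theorems A and B

### The frame of a structure

Let $Z$ be admissible of order $d$, and put $e=n/d$. Let $M=\mathrm{Hol}(N_Z)$ be the normaliser in $\mathrm{Sym}(N_Z)$ of the group of left translations $(x,t)\mapsto(zx+y,zt)$.

**Lemma 2.** *The group $M$ consists of the maps*
$$(x,t)\longmapsto(ux+y+y't,\ zt),\qquad u\in U(e),\quad z\in Z,\quad y,y'\in\mathbb Z/e.\tag{3}$$
*It is supersolvable. For every transitive $G\le M$, the homomorphisms $\alpha=u$ and $\beta=u/z$ form a frame with $\chi(G)=Z$.*

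*Proof.* An automorphism of $N_Z$ preserves the Fitting subgroup $\mathbb Z/e$ and acts on it by some $u\in U(e)$. It acts trivially on the quotient $Z$, because $Z$ acts faithfully on $\mathbb Z/e$ and $U(e)$ is abelian. So it has the form $(x,t)\mapsto(ux+\kappa(t),t)$ for a $1$-cocycle $\kappa$. Since $\gcd(d,e)=1$, we have $\kappa(t)=y'(t-1)$ for some $y'$. Conversely, all these maps are automorphisms. Composing with left translations gives (3).

The homomorphism $(u,z):M\to U(e)\times Z$ has kernel $E=\prod_{p\mid e}E_p$. Here $E_p$ consists of the maps that add a function $y_p+y'_pt_p$ to the coordinate $x_p$. Conjugation by (3) multiplies the constant function by $u_p$ and the function $t_p$ by $u_p/z_p$. Thus $E_p$ is a sum of one or two invariant lines, with characters $\alpha_p,\beta_p$. In particular, $M$ is supersolvable.

Let $G\le M$ be transitive. Then $\chi=z$ kills $H$ and maps $G$ onto $Z$. So $d\mid m$, and Lemma 1(c) gives $S_p=\{1\}=\{\alpha_p,\beta_p\}$ for $p\mid d$.

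Now let $p\mid e$. Retain only the coordinates $x_q$ with $q\le p$, and the Sylow components of $t$ for primes at most $p$. Since $t_q\in\mathbb F_q^\times$ depends only on the Sylow components of $t$ for primes less than $q$, this defines a quotient $G$-set. By its size, it is $X_p$. In particular, $E_p$ acts faithfully on $X_p$.

A $p$-element of $M$ has $z=1$, and $u_q=1$ for all $q\le p$. It therefore acts on $X_p$ as an element of $E$, and hence as an element of $E_p$. So $V_p$ is a submodule of $E_p$, and $S_p\subseteq\{\alpha_p,\beta_p\}$. ∎

Given a structure $N$, identify $X$ with some $N_Z$ so that $N$ becomes the group of left translations. Then $G\le M$, and Lemma 2 gives a frame. Two such identifications differ by an element of $M$, and $u,z$ are invariant under conjugation in $M$. So this frame depends only on $N$.

### Proof of Theorem B, parts 1 and 2

Fix a frame $(\alpha,\beta)$, and put $Z=\chi(G)$, $d=|Z|$ and $e=n/d$. For $p\mid d$ we have $p\mid m$ and $\chi_p=1$, so $\alpha_p=\beta_p=1$.

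For $p\mid e$, define three spaces of functions $\mathcal E_p\subseteq\mathcal F_p^0\subseteq\mathcal F_p$ by
$$\begin{aligned}\mathcal E_p&=\mathrm{span}(1,\chi_p),\\ \mathcal F_p&=\{f:X_p\to\mathbb F_p\ :\ f\circ g-\alpha_p(g)f\in\mathcal E_p\text{ for all }g\in G\},\\ \mathcal F_p^0&=\{f\in\mathcal F_p: f\text{ is constant on fibres}\}.\end{aligned}$$

**Step 1: $\mathcal F_p=\mathcal F_p^0\oplus\mathbb F_pf_{\alpha_p}$.**

For $\sigma\in S_p$ we have $\alpha_p/\sigma\in\{1,\chi_p\}$. Hence $f_{\alpha_p}$ is defined, and it lies in $\mathcal F_p\setminus\mathcal F_p^0$ by Lemma 1(b).

Let $f\in\mathcal F_p$, and let $v$ be one of the $v_\sigma$. Then $f\circ v-f\in\mathcal E_p$ is constant on fibres. So $f(v^ko)=f(o)+k\kappa$ for some $\kappa\in\mathbb F_p$. Thus $f-\kappa f_{\alpha_p}$ is constant on the fibre of $o$. By the definition of $\mathcal F_p$ and transitivity, it is constant on every fibre.

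**Step 2: $\mathcal F_p^0/\mathcal E_p$ has basis $\alpha_p$ if $p$ divides the weight, and is zero otherwise.**

The group $G$ acts on functions on $Y_p$ through the $p'$-group $G/G_{\geq p}$. So the invariant subspace $\mathcal E_p$ has an invariant complement. It follows that
$$\mathcal F_p^0=\mathcal E_p+\{f:Y_p\to\mathbb F_p\ :\ f\circ g=\alpha_p(g)f\text{ for all }g\}.$$
The last space is zero unless $\alpha_p(H)=1$, in which case it is spanned by the function $\alpha_p$. By linear independence of characters, that function lies in $\mathcal E_p$ exactly when $\alpha_p\in\{1,\chi_p\}$. This means that $\alpha_p=1$ or $\beta_p=1$.

**Step 3: from functions to structures.**

Choose $f_p\in\mathcal F_p\setminus\mathcal F_p^0$ for each $p\mid e$, and define
$$\iota:X\to N_Z,\qquad \iota(x)=\big((f_p(x))_{p\mid e},\ \chi(x)\big).$$
For $p\mid e$, Step 1 shows that $f_p$ separates the points of each fibre of $X_p\to Y_p$. For $p\mid d$, the Sylow $p$-component of $\chi$ does so. Indeed, it has the same kernel as $\lambda_p$, and $\lambda_p$ is the function (1) for $S_p=\{1\}$ and trivial character.

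By induction on $p$, two points with the same image under $\iota$ have the same image in every $X_p$. Since $X_p=X$ for the largest $p$, the map $\iota$ is injective, and hence bijective.

By the definition of $\mathcal F_p$, each $\iota g\iota^{-1}$ has the form (3), with $u=\alpha(g)$ and $z=\chi(g)$. Pulling back the left translations therefore gives a structure with frame $(\alpha,\beta)$.

Every structure with this frame arises in this way. To see this, identify $X$ with $N_Z$ so that $o=(0,1)$. Then $t$ is the function $\chi$, and the coordinate $x_p$ lies in $\mathcal F_p\setminus\mathcal F_p^0$ by (3).

**Step 4: counting.**

Two choices $\iota,\iota'$ give the same structure exactly when $\iota'\iota^{-1}\in M$. By (3), this happens exactly when
$$f_p'\in\mathbb F_p^\times f_p+\mathcal E_p\qquad\text{for all }p\mid e.$$
By Steps 1 and 2, each structure with the given frame is therefore obtained exactly once by taking
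$$f_p=\begin{cases}f_{\alpha_p}+k_p\alpha_p\quad(k_p\in\mathbb F_p)&\text{if $p$ divides the weight},\\ f_{\alpha_p}&\text{otherwise.}\end{cases}$$
This proves part 1.

For these choices, $f_p\circ g-\alpha_p(g)f_p$ does not depend on $k_p$. Hence neither does $\iota g\iota^{-1}$. So for two such choices, $\iota'^{-1}\iota$ centralises $G$ and conjugates one structure to the other. Conversely, conjugation by the centraliser of $G$ preserves frames. This proves part 2. ∎

### Proof of Theorem B, part 3

Work inside $M$. Suppose $N\le G$. Then $G=NH$ and $\beta(N)=1$, so $\beta(G)=\beta(H)$. For $p\mid e$, the translation $x_p\mapsto x_p+1$ shows that $\alpha_p\in S_p$. For $p\mid d$ this is automatic.

Conversely, assume the two conditions. Then $B=\ker(\beta|_G)$ is transitive, so $\chi(B)=Z$. The kernel $B\cap E$ of $\chi|_B$ has order prime to $d$, so $B$ contains an element of order $d$. By (3) we have $B\le EN$, and $EN/N$ has order prime to $d$. That element therefore lies in $N$.

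Let $p\mid e$. Since $p$ divides $|B|$, we have $B\cap E_p\ne1$. If $\chi_p=1$, then $E_p\le N$, so $p$ divides $|G\cap N|$.

If $\chi_p\ne1$, then $\alpha_p\neq1$, because $\alpha(B)=\chi(B)=Z$. So $v_{\alpha_p}$ lies in the image of $G'\le E$, and is the image of an element of $G'\cap E_p$. As $E_p$ acts faithfully on $X_p$, this element is an $\alpha_p$-eigenvector of $E_p$. Since $\alpha_p\ne\beta_p$, it adds a constant to $x_p$, and so it lies in $N$.

Thus $n$ divides $|G\cap N|$, and $N\le G$. ∎

### Proof of Theorem A

For supersolvable $G$, the $p$-part of $|G^{(p)}|$ is $p^{|S_p|}$. The conditions are therefore necessary by Lemma 2.

Conversely, suppose that $G$ is supersolvable and $|S_p|\le2$ for all $p$. Write $S_p=\{\alpha_p,\beta_p\}$, allowing repetition. By Lemma 1(a), $\chi=\alpha/\beta$ kills $H$, so $d=|\chi(G)|$ divides $m$. For $p\mid d$, Lemma 1(c) gives $S_p=\{1\}$, and so $\chi_p=1$. Thus $(\alpha,\beta)$ is a frame, and Theorem B supplies a structure.

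Finally, the type is cyclic exactly when $\alpha=\beta$. Such a frame exists exactly when every $S_p$ is a singleton. ∎

### Proof of the Corollary

Fix $\chi_p=\xi$. If $S_p=\{\sigma\}$, the possible pairs $(\alpha_p,\beta_p)$ are $(\sigma,\sigma/\xi)$ and $(\sigma\xi,\sigma)$. These coincide exactly when $\xi=1$. If $S_p=\{\sigma,\tau\}$, the possible pairs are those among $(\sigma,\tau)$ and $(\tau,\sigma)$ that have ratio $\xi$.

A pair contributes a factor $1$ to the weight if one of its entries is trivial, and a factor $\pi_p$ otherwise. These contributions sum to $w_p(\xi)$, which proves the first formula.

For the total, sum over $d\mid m$ and over the homomorphisms $\overline G\to U(n/d)$ of order exactly $d$. The primes $p\mid d$ contribute $w_p(1)=1$. For $k\mid m$, there are $\gcd(k,p-1)$ $p$-characters $\xi$ of $\overline G$ with $\xi^k=1$, and summing $w_p$ over them gives $\Omega_p(k)$. Möbius inversion completes the proof. ∎

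## 4. Classification of the groups

We first classify all supersolvable transitive groups of degree $n$. A *datum* consists of:

* a finite abelian group $T$;
* a nonempty set $S_p$ of $p$-characters of $T$, for each $p\mid n$;
* a nonzero homomorphism $\lambda_p:T\to\mathbb F_p$, for each $p$ with $1\in S_p$.

We require two conditions.

**(T1)** For each $p$, the members of $S_p$ agree on $T_0=\bigcap_{q:\,S_q=\{1\}}\ker\lambda_q$.

**(T2)** The kernels of all members of all the $S_p$, and of all the $\lambda_p$, have trivial intersection.

An isomorphism of data is an isomorphism of the groups $T$ that preserves each $S_p$ and each $\ker\lambda_p$.

Given a datum, put
$$W_p=\bigoplus_{1\ne\sigma\in S_p}\mathbb F_p(\sigma),\qquad W=\bigoplus_pW_p,\qquad\Gamma=W\rtimes T.$$
For $g=(w,t)\in\Gamma$, let $c_{p,\sigma}(g)$ be the $(p,\sigma)$-coordinate of $w$ if $\sigma\neq1$. If $1\in S_p$, let $c_{p,1}(g)=\lambda_p(t)$. Define
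$$\Delta=\Big\{g\in\Gamma:\ \sum_{\sigma\in S_p}c_{p,\sigma}(g)=0\text{ for all }p\Big\}.$$

Rescaling $\lambda_p$ is compensated by rescaling $W_p$. Hence every isomorphism of data lifts to an isomorphism of the pairs $(\Gamma,\Delta)$. The simple summands of $W$ are pairwise non-isomorphic, so every submodule of $W$ is a sum of some of them.

**Proposition 3.** *The assignment $G\mapsto(G/G',(S_p),(\lambda_p))$ is a bijection from permutation isomorphism classes of supersolvable transitive groups of degree $n$ to isomorphism classes of data. Its inverse sends a datum to $\Gamma$ acting on $\Gamma/\Delta$.*

*Proof.* Start with $G$. By Lemma 1, $T_0=G'H/G'$ and (T1) holds. The cocycles $c_\sigma$ with $\sigma\ne1$, together with the projection to $T=G/G'$, define a homomorphism $\Phi:G\to\Gamma$. It satisfies $\Phi(H)\subseteq\Delta$.

Suppose $\Phi(g)\in\Delta$. The equations for $p\mid m$ give $g\in G'H$. Then (1) gives $f_\alpha(go)=0=f_\alpha(o)$ for every $p$ and every $\alpha\in S_p$. By induction on $p$, the element $g$ fixes $o$ in every $X_p$. Hence $\Phi^{-1}(\Delta)=H$. Since $H$ is core-free, $\Phi$ is injective.

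The submodule $\Phi(G')\le W$ projects nontrivially to every summand, by Lemma 1(b). So it equals $W$, and $\Phi$ is an isomorphism $(G,H)\to(\Gamma,\Delta)$. The intersection in (T2) is a central subgroup of $\Gamma$ contained in $\Delta$, so it is trivial.

Conversely, start with a datum. The group $\Gamma$ is supersolvable, and $\Gamma'=W$.

*The set $\Delta$ is a subgroup of index $n$.* The equations with $S_p=\{1\}$ cut out $W\rtimes T_0$, whose index is the product of those primes. On this subgroup each remaining sum $\sum_\sigma c_{p,\sigma}$ is a $1$-cocycle, by (T1). Its zero set is therefore a subgroup. For each fixed $t$, its equation defines an affine hyperplane in $W_p$. So the index is $n$.

*The subgroup $\Delta$ is core-free.* Let $R\le\Delta$ be normal in $\Gamma$. No summand of $W$ lies in $\Delta$, so $R\cap W=1$, and $R$ is central. Central elements have the form $(0,t)$ with $t$ killed by every member of every $S_p$. Membership in $\Delta$ forces every $\lambda_p(t)$ to vanish. Thus $R=1$ by (T2).

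*The action on $\Gamma/\Delta$ has the given datum.* Let $T_p$ be the Sylow $p$-subgroup of $T$. Identify $P=W_p\times T_p$ with $\Gamma_{\ge p}/\Gamma_{>p}$. The group $W$ acts trivially on this section, since $T_p$ centralises $W_q$ for all $q\le p$. Therefore
$$c=(c_{p,\sigma})_\sigma:P\longrightarrow\bigoplus_{\sigma\in S_p}\mathbb F_p(\sigma)$$
is a surjective map of $\Gamma$-modules.

The stabiliser in $P$ of $o\in X_p$ has index $p$ and contains $P\cap\Delta$. So it equals $P\cap\Delta$, the preimage under $c$ of the sum-zero hyperplane. The kernel of $P\to V_p$ is the largest submodule in this stabiliser. The hyperplane contains no nonzero submodule, so that kernel is $\ker c$. This recovers $S_p$.

If $1\in S_p$, a homomorphism $\Gamma^{(p)}\to\mathbb F_p$, viewed on $T$, kills $\ker c=T_p\cap\ker\lambda_p$. It is therefore a multiple of $\lambda_p$. ∎

**Proposition 4.** *Isomorphism classes of supersolvable transitive groups of degree $n$ equipped with a frame correspond bijectively to triples $(A,A_0,(S_p))$ such that:*

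* *$(A,A_0)$ is a signature;*
* *each $S_p$ is a nonempty subset of $\{\alpha_p,\beta_p\}$;*
* *$1\in S_p$ whenever $p\mid b$.*

*Proof.* Take a datum with a frame. Let $A$ and $R$ be the image and kernel of $(\alpha,\beta):T\to U(n)\times U(n)$, and let $d=|\chi(T)|$. The members of each $S_p$ factor through $A$. The primes with $1\in S_p$ fall into three classes.

* For $p\mid d$, the subgroup $\ker\lambda_p$ is the unique subgroup of index $p$ containing $\ker\chi$.
* Let $b$ be the product of the other primes for which $\lambda_p(R)=0$. Let $A_0\le A$ be the common kernel of these $\lambda_p$. It has index $b$ and determines each of their kernels.
* Let $k$ be the product of the remaining primes, for which $\lambda_p(R)\neq0$.

This gives a triple as in the statement. Consider the map
$$\big((\alpha,\beta),(\lambda_p)_{p\mid k}\big):T\longrightarrow A\times\prod_{p\mid k}\mathbb F_p.$$
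It is injective by (T2). It is surjective because $R$ maps onto each of the groups $\mathbb F_p$, and these have coprime orders. Hence the triple determines the datum and the frame up to isomorphism.

Conversely, given a triple, let $k$ be the product of the primes $p\nmid bd$ with $1\in S_p$. Put $T=A\times\prod_{p\mid k}\mathbb F_p$. Define $\lambda_p$ using the quotient of order $p$ of $\chi(A)$, of $A/A_0$, or of the second factor, according as $p$ divides $d$, $b$ or $k$.

Since $S_p=\{1\}$ for $p\mid d$, we have $T_0\le\ker\chi$, which gives (T1). An element in all the kernels in (T2) is killed by $\chi$ and, for each $p$, by one of $\alpha_p,\beta_p$. It is therefore killed by $\alpha$ and $\beta$. It is also killed by the $\lambda_p$ with $p\mid k$, so it is trivial. Thus we have a datum, $(\alpha,\beta)$ is a frame for it, and the associated triple is the given one. ∎

## 5. Proof of Theorem C

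**Part 1.** By the proof of Theorem A, every Hopf–Galois group has a frame with $S_p=\{\alpha_p,\beta_p\}$ for all $p$. This frame is unique up to swaps. Swaps do not change $\ker\chi$, $R$, $b$ or $d$, so they commute with the correspondence of Proposition 4. This gives the bijection. All the $S_p$ are singletons exactly when $d=1$.

For the other two parts we use the following observation. If $P$ is an abelian $\ell$-group, then exactly $s_2(P)$ subgroups of $P\times C_\ell$ project onto $C_\ell$. Indeed, such a subgroup is either $B\times C_\ell$ or the graph of a nonzero homomorphism $B\to C_\ell$, for some $B\le P$.

**Part 2.** Fix $b$ and $d$, and put $a=n/(bd)$. Use swaps to arrange that $\alpha_p=1$ for all $p\mid b$. A swap at such a prime preserves this condition only if it acts trivially on $A$. So it remains to count orbits under the $2^{\omega(a)}$ swaps $\theta_j$ with $j\mid a$.

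Use the coordinates $(u,z)=(\alpha,\alpha/\beta)$. Then $A$ is any subgroup of $U(a)\times U(ab)$ whose second projection has order $d$, and $A_0$ is any subgroup of index $b$ in $A$. The swaps act by
$$\theta_j(u,z)=(uz_j^{-1},\ zz_j^{-2}).$$

The pairs $(A,A_0)$ fixed by $\theta_j$ can be counted one Sylow subgroup at a time. By the orbit-counting lemma, it suffices to show that the count at $\ell$ is $F_\ell$. Put $P=P_\ell(a)$.

If $\ell\nmid d$, the Sylow subgroup $A_\ell$ lies in $P\times1$, which $\theta_j$ fixes pointwise. There are $s_0(P)$ choices if $\ell\nmid b$, and $s_1(P)$ choices if $\ell\mid b$.

Let $\ell\mid d$. Then $A$ and $A_0$ have the same Sylow $\ell$-subgroup $A_\ell$. Its second projection is a group $\langle z\rangle\le U(ab)$ of order $\ell$.

Suppose first that $\ell$ is odd. Invariance of $\langle z\rangle$ forces $z_j=1$ or $z_j=z$.

* If $z_j=1$, then $\theta_j$ is trivial on $P\times\langle z\rangle$. This case gives $\nu_\ell(ab/j)s_2(P)$ subgroups.
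* If $z_j=z$, change coordinates on $P\times\langle z\rangle$ by $(u,z^i)\mapsto(u^2z^{-i},z^i)$. Then $\theta_j$ fixes the first factor and inverts the second. The invariant subgroups projecting onto the second factor are the $B\times\langle z\rangle$ with $B\le P$. This case gives $\nu_\ell(j)s_0(P)$ subgroups.

If $\ell=2$, then $\theta_j$ fixes $(u,1)$ and sends $(u,z)$ to $(uz_j,z)$. So $A_\ell$ is invariant exactly when it contains $(z_j,1)$. This gives $s_2(P/\langle z_j\rangle)$ subgroups for each $z$. In every case the count is $F_\ell$.

**Part 3.** Conjugacy classes of transitive subgroups of $\mathrm{Hol}(N_Z)$ correspond to permutation isomorphism classes of pairs $(G,N)$, where $N\cong N_Z$ is a structure on $G$. By parts 1 and 2 of Theorem B, these correspond to isomorphism classes of groups with a frame satisfying $\chi(G)=Z$. We count the corresponding triples in Proposition 4. Note that $\chi_p\ne1$ exactly when $p\mid\gamma$.

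Fix a factorisation $ab=n/d$.

* For $p\nmid\gamma$, the set $S_p$ is forced.
* For $p\mid\gcd(a,\gamma)$, there are three choices of $S_p$.
* For $p\mid\gcd(b,\gamma)$, we choose which one of $\alpha_p,\beta_p$ is trivial, and whether the other belongs to $S_p$. This gives four choices.

After these choices, $\chi$ determines $\alpha_p$ and $\beta_p$ for all $p\mid bd$. So $(\alpha_a,\chi)$ identifies $A$ with an arbitrary subgroup of $U(a)\times Z$ projecting onto $Z$. The subgroup $A_0\le A$ is arbitrary of index $b$. Counting on each Sylow subgroup gives the stated product. ∎

## 6. Proof of Theorem D

**(1) implies (2).** Let $G$ be Hopf–Galois. Suppose that $H_1\le G$ has index $n$ and that the group induced on $G/H_1$ is not Hopf–Galois. This group is supersolvable. Let $S_p^*$ be its sets of characters, regarded as characters of $G$. By Theorem A, $|S_p^*|\ge3$ for some $p$.

Every nontrivial member of $S_p^*$ is the character of a noncentral chief factor of $G$. Since $G\cong W\rtimes T$ by Proposition 3, it belongs to $S_p$. As $|S_p|\le2$, we must have
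$$S_p=\{\sigma,\tau\},\qquad S_p^*=\{1,\sigma,\tau\},$$
with $1,\sigma,\tau$ distinct.

By Lemma 1(a), these three characters are trivial on $H_1$. They therefore factor through $G/G'H_1$, which is cyclic of order dividing $n$. Hence $\gcd(n,p-1)\ge3$. This number is squarefree, so it has an odd prime factor $q$.

Since $1\in S_p^*$, Lemma 1(c) shows that $T=G/G'$ has an element $t$ of order $p$. The datum of $G$ contains no $\lambda_p$, because $1\notin S_p$. Its other homomorphisms $\lambda$ all kill $t$. By (T2), some member of some $S_r$ is nontrivial on $t$. Hence $p\mid r-1$.

**(2) implies (1).** Put $k=n/(qpr)$ and $T=C_q\times C_p\times C_k$. Choose a $p$-character $\sigma$ of $T$ of order $q$, and an $r$-character $\rho$ of order $p$. Put $S_r=\{\rho\}$, and $S_\ell=\{1\}$ for $\ell\mid qk$. Consider the two choices
$$S_p=\{\sigma,\sigma^2\}\qquad\text{and}\qquad S_p=\{1,\sigma,\sigma^2\}.$$
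Take the homomorphisms $\lambda$ to be the projections onto the factors of prime order. In both cases $T_0=C_p$, and (T1) and (T2) hold.

Because $q$ is odd, the characters $1,\sigma,\sigma^2$ are distinct. The two data give the same group
$$\Gamma=(\mathbb F_p^2\rtimes C_q)\times(C_r\rtimes C_p)\times C_k,$$
with two core-free subgroups of index $n$. By Proposition 3 and Theorem A, the first coset action is Hopf–Galois and the second is not.

By Shafarevich's theorem, every finite solvable group is a Galois group over $\mathbb Q$. The fixed fields of the two subgroups in a $\Gamma$-extension of $\mathbb Q$ are the required extensions.

Finally, (2) forces $q\geq 3$ and $p\ge7$. If $p=7$, then $r\ge29$ and $n\ge609$. If $p\ge11$, then $r\ge23$ and $n\ge759$. The number $609=3\cdot7\cdot29$ satisfies (2). ∎

## 7. Comparison with degree $pq$

Let $n=pq$, with $q$ odd and $p-1=q^{e_0}s$, where $e_0\ge1$ and $q\nmid s$. Let $G$ be Hopf–Galois. The Corollary gives the following numbers of structures.

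| Case | Cyclic type | Non-abelian type |
|---|---|---|
| $q$ does not divide $m$ | $1$ | $0$ |
| $q$ divides $m$, and $S_p$ has one element | $\pi_p$ | $2(q-2)\pi_p+2$ |
| $S_p$ has two elements | $0$ | $2\pi_p$ |

For the two regular groups, these are Byott's counts [4]. Theorem C gives
$$h(pq)=\#\{\text{subgroups of }U(pq)\}+\sigma_0(s)\Big(2e_0+1+\frac{e_0(q-1)}2\Big),$$
where $\sigma_0$ counts divisors. For example, $h(21)=18$. With three prime factors, Theorem C gives $h(30)=56$ and $h(42)=86$.

When $q^2\mid p-1$, the table corrects some multiplicities in the arXiv version of [8]. For example, consider the faithful semidirect product $C_p\rtimes C_{q^c}$, with $c\ge2$, acting in degree $pq$. It has $1$ structure of cyclic type and $2(q-1)$ of non-abelian type, whereas [8] lists $q^{c-1}$ and $2\varphi(q^c)$. The extra factor $q^{c-1}$ comes from repetitions in the lists of subgroups. In the notation of [8], the subgroup
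$$J_{t,c}=\langle\sigma,[\tau,\alpha^{tq^{e_0-c}}]\rangle$$
depends only on $t$ modulo $q$, as one sees by raising its second generator to powers congruent to $1$ modulo $q$.

## References

1. A. A. Alabdali and N. P. Byott, *Counting Hopf–Galois structures on cyclic field extensions of squarefree degree*, J. Algebra 493 (2018). arXiv:1703.09636.
2. A. A. Alabdali and N. P. Byott, *Hopf–Galois structures of squarefree degree*, J. Algebra 559 (2020). arXiv:1910.07811.
3. N. P. Byott, *Uniqueness of Hopf Galois structure for separable field extensions*, Comm. Algebra 24 (1996), 3217–3228.
4. N. P. Byott, *Hopf–Galois structures on Galois field extensions of degree $pq$*, J. Pure Appl. Algebra 188 (2004), 45–57.
5. N. P. Byott and I. Martin-Lyons, *Hopf–Galois structures on non-normal extensions of degree related to Sophie Germain primes*, J. Pure Appl. Algebra 226 (2022). arXiv:2102.05759.
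6. L. N. Childs, *On the Hopf Galois theory for separable field extensions*, Comm. Algebra 17 (1989).
7. T. Crespo and M. Salguero, *Computation of Hopf Galois structures on low degree separable extensions and classification of those for degrees $p^2$ and $2p$*, Publ. Mat. 64 (2020). arXiv:1802.09948.
8. A. Darlington, *Hopf–Galois structures on separable field extensions of degree $pq$*, J. Pure Appl. Algebra 228 (2024). arXiv:2303.11229.
9. A. Darlington, *Hopf–Galois structures on parallel extensions*, arXiv:2405.10172.
10. A. Darlington, *Hopf–Galois structures on separable field extensions of degree related to Cunningham chains*, arXiv:2508.03384.
11. A. Darlington and E. A. O'Brien, *Constructing Hopf–Galois structures and skew bracoids of small degree*, arXiv:2508.03372.
12. A. Darlington and C. Tsang, *Hopf–Galois structures of cyclic type on parallel extensions of prime power degree*, arXiv:2510.14473.
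13. T. Kohl, *Regular permutation groups of order $mp$ and Hopf Galois structures*, Algebra Number Theory 7 (2013).
14. C. Greither and B. Pareigis, *Hopf Galois theory for separable field extensions*, J. Algebra 106 (1987), 239–258.
15. B. M. Jamal and A. A. Alabdali, *Nonabelian case of Hopf Galois structures on nonnormal extensions of degree $pqw$*, Eur. J. Pure Appl. Math. 16 (2023).
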